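\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\zo}{\{0,1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ENP}{\mathsf{E}^{\mathsf{NP}}}
\newcommand{\MAJ}{\mathsf{MAJ}}
\newcommand{\THR}{\mathsf{THR}}
\newcommand{\SYM}{\mathsf{SYM}}
\DeclareMathOperator*{\Ex}{\mathbb{E}}

\title{Super-Quadratic Gate and Super-Cubic Wire Lower Bounds\\ for Sigmoid Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sigmoidal networks that compute Boolean functions with polynomial weights and inverse-polynomial separation. Li, Reichman, Williams and Wu recently proved lower bounds for this model at depths two and three. We go further at both depths.
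\begin{itemize}
\item At depth three, a function in $\ENP$ requires $n^{5/2-\eps}$ gates and $n^{7/2-\eps}$ wires. The previous exponents were $3/2$ and $5/2$, for a function in $\mathsf P$. The new bounds also hold for $\MAJ\circ\THR\circ\THR$ circuits.
\item At depth two, Parity requires $\Omega(n^2/\log n)$ wires. This improves $\Omega(n^2/\log^2n)$ and is within one logarithm of the upper bound.
\end{itemize}
Both results allow arbitrary real weights in the bottom layer. The first is a reduction to average-case matrix rigidity. The second rests on an uncertainty principle for low-degree polynomials on the cube.
\end{abstract}

\section{Introduction}

A \emph{sigmoid gate} applies $\sigma(u)=1/(1+e^{-u})$ to an affine function of its inputs. A circuit $C$ of such gates computes $f:\zo^n\to\zo$ with \emph{separation} $\delta$ if, for some $\tau$, we have $C\le\tau$ on $f^{-1}(0)$ and $C>\tau+\delta$ on $f^{-1}(1)$. Following Li, Reichman, Williams and Wu \cite{LRWW}, we call $C$ \emph{robust} if its weights, its biases and $1/\delta$ are polynomially bounded. Wires may skip layers. The \emph{bottom} gates are those that read only input variables.

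Robust circuits simulate majority circuits at almost no cost, while the known reverse simulation loses a polynomial factor. Lower bounds with a fixed exponent therefore need their own proofs in the sigmoidal model.

\paragraph{Known Lower Bounds.} Two central results of \cite{LRWW} are the following.
\begin{itemize}
\item At depth three, a function in $\mathsf P$ needs $n^{3/2}/(\log n)^{O(1)}$ gates and $n^{5/2}/(\log n)^{O(1)}$ wires \cite[Theorem 1.4]{LRWW}. These are the exponents of Kane and Williams \cite{KW} for majority circuits.
\item At depth two, Parity needs $\Omega(n^2/\log^2n)$ wires, and $O(n^2)$ suffice \cite[Theorem 1.1]{LRWW}. The lower bound is that of Paturi and Saks \cite{PS} for majority circuits.
\end{itemize}

\paragraph{Motivating Questions.} For depth-two threshold circuits, Chen, Tal and Wang \cite{CTW} reached $n^{5/2-\eps}$ gates with a hard function in $\ENP$. Does such a bound survive a third layer and analog gates? And are both logarithms in the bound for Parity necessary?

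\subsection{Our Results}

\paragraph{Lower Bounds for Depth-3 Circuits.} Our main result raises both depth-three exponents by $1-\eps$.

\begin{theorem}[see Theorem \ref{thm:transfer}]\label{thm:main}
For every $\eps>0$ there is a function $F\in\ENP$ such that, for all large $n$, every robust depth-three sigmoidal circuit computing $F$ on $n$ bits has at least $n^{5/2-\eps}$ gates and $n^{7/2-\eps}$ wires. The weights and biases of the bottom layer may be arbitrary.

More precisely, if the circuit has polynomial size, then at least $n^{5/2-\eps}$ of its bottom gates have fan-in at least $n^{1-\eps}$.
\end{theorem}

The hard function is less explicit than that of \cite{LRWW}, and we do not improve their exponents for a function in $\mathsf P$. The NP oracle is used only to construct a rigid matrix.

The theorem also applies to discrete circuits. Write $\THR$ for threshold gates with arbitrary weights, $\MAJ$ for those with polynomially bounded integer weights, and $\SYM$ for symmetric gates.

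\begin{corollary}\label{cor:thr}
The conclusions of Theorem \ref{thm:main} hold for $\MAJ\circ\THR\circ\THR$ circuits, and hence for $\THR\circ\THR$ and $\SYM\circ\THR$ circuits.
\end{corollary}

To our knowledge, this is the first super-quadratic gate bound at depth three for a function in $\ENP$. The wire bound appears to be new even at depth two.

\paragraph{Wire Complexity of Parity.} Our second result strengthens the depth-two bound of \cite{LRWW} while weakening its hypotheses.

\begin{theorem}[see Theorem \ref{thm:parity}]\label{thm:parity-intro}
Every robust depth-two sigmoidal circuit computing Parity has $\Omega(n/\log n)$ gates and $\Omega(n^2/\log n)$ wires. The weights and biases of the bottom layer may be arbitrary.
\end{theorem}

\section{Intuition}

\subsection{Lower Bounds from Random Restriction}

Take a depth-three circuit with $s$ bottom gates. Fourier expansion of the middle activations shows that its output correlates with $e^{\ii\theta L}$, where $L$ is a weighted sum of bottom gates. Now leave only $n^{o(1)}$ variables of certain parity blocks free. As in \cite{LRWW}, all but about $t=s/\sqrt n$ of the bottom gates become close to low-degree polynomials in the free variables. Call the others \emph{active}. The counting argument of \cite{KW,LRWW} describes each active gate, and so needs $t<n$.

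We would like to use the polynomial method instead. A sum with only $t$ nonzero terms has probabilistic degree about $\sqrt t$, which would allow $t$ up to $n^2$. The obstacle is that the inactive gates still contribute to $L$. Their sum is a polynomial whose coefficients depend on all $s$ gates.

We remove this polynomial exactly. Split the free variables into $q$ groups and apply Cauchy--Schwarz once per group. This replaces $L$ by a $q$-fold difference, which annihilates every polynomial of degree below $q$. It also annihilates every gate that misses a group, and this yields the wire bound.

The hard function is designed so that its own $q$-fold difference is an XOR of copies of a rigid matrix $H$. Hence $H$ correlates with a function of a sum of $t$ terms, and so with a matrix of rank about $2^{\sqrt t}$. Rigidity up to rank $2^{n^{1-\eps}}$ then forces $s$ to be about $n^{5/2}$.

\subsection{Wire Complexity of Parity}

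The proofs in \cite{PS,SRK,LRWW} approximate each gate uniformly by a rational function. One logarithm in its degree pays for the accuracy, and the other pays for the range of the weights.

We avoid uniform approximation. We weight the cube by $Q^2$, where $Q$ is the product of the $m$-th powers of the pre-activations $\ell_i$. The function $u^{2m}\sigma(u)$ is smooth at every scale, so it has small correlation with Parity. We must also show that the weight $Q^2$ is not small to begin with. This follows from an uncertainty principle: a polynomial of degree $\eps n$ cannot be too concentrated near a hyperplane. Both estimates scale with the median weight of the gate, which cancels. Thus $m=O(\log n)$ suffices.

\subsection{Related Work}

\paragraph{Threshold Circuits.} Near-quadratic gate bounds for $\ENP$ at depth two are due to Tamaki \cite{Tam} and to Alman, Chan and Williams \cite{ACW}. The closest predecessor of Theorem \ref{thm:main} is \cite{CTW}, which obtained the exponent $5/2$ for $\THR\circ\THR$ and $\SYM\circ\THR$. The idea of pairing a restriction with the polynomial method should be credited to that work. Tomar \cite[Section 1.3]{Tom} reports follow-up work with near-cubic wire bounds for both classes, which Corollary \ref{cor:thr} improves. He also reports an unrefereed claim of near-cubic \emph{gate} bounds for $\SYM\circ\THR$, which we do not match.

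\paragraph{Borrowed Techniques.} Our restriction lemma follows \cite{KW}, and the Taylor expansion of restricted sigmoids comes from \cite{LRWW}. Iterated Cauchy--Schwarz for the generalized inner product goes back to \cite{BNS}. Razborov and Wigderson \cite{RW} composed that function with parities to prove depth-three lower bounds.

Alman and Williams connected rigidity with threshold circuits \cite{AW17} and introduced counting by subsampling \cite{AW15}. The degree bound for sparse counts is known \cite{STV}, and the row bucketing that we use also appears in \cite{ZL}. We reprove the forms we need.

\paragraph{Parity and Slicing.} Squared multipliers were used against Parity in \cite{ABFR}. For threshold gates, lower bounds also follow from slicing the hypercube. There $n^{1-o(1)}$ hyperplanes are now known to be necessary \cite{Sl1}, and Wang and Zhang have obtained $\Omega(n/\log n)$, as reported in \cite{Sl2}. We know the latter result only from that report, and its method may overlap with ours. Slicing does not apply directly to sigmoids, whose outputs can change along every edge.

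\subsection{Discussion}

We fall short of two natural statements.
\begin{enumerate}
\item \emph{Theorem \ref{thm:main} for a function in $\mathsf P$.} By Theorem \ref{thm:transfer}, any $\beta$-rigid family with polynomial-time computable entries and $\beta>1/2$ would beat the exponent $3/2$ in $\mathsf P$. The recent Walsh--Hadamard bound \cite{CQW} reaches rank $2^{\sqrt n}$ at constant error, outside characteristic two, and does not suffice.
\item \emph{A tight bound for Parity.} The depth-two wire complexity lies between $\Omega(n^2/\log n)$ and $O(n^2)$. We do not know its exact order.
\end{enumerate}

\section{Preliminaries}

\textbf{Notation.} Logarithms are base two, and expectations are uniform. A \emph{step function with $p$ pieces} is constant on each of $p$ intervals that partition $\R$.

The function $\sigma$ is increasing and $\frac14$-Lipschitz. So if a circuit computes a nonconstant $f$ with separation $\delta$, we can shift the pre-activation of its output gate to obtain a function $g$ with
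\begin{equation}\label{eq:margin}
g\ge2\delta\text{ on }f^{-1}(1),\qquad g\le-2\delta\text{ on }f^{-1}(0).
\end{equation}
The amount subtracted lies between two values of the pre-activation.

\subsection{Analytic Tools}

\begin{lemma}\label{lem:deriv}
For all real $u$ and all $r\ge0$, we have $|\sigma^{(r)}(u)|\le r!$ and $\bigl|\frac{d^r}{du^r}\bigl(u^r\sigma(u)\bigr)\bigr|\le2\cdot3^r\,r!$.
\end{lemma}

\begin{proof}
If $|\mathrm{Im}\,z|\le1$ then $\mathrm{Re}\,e^{-z}>0$, so $|\sigma(z)|\le1$. If $|\mathrm{Re}\,z|\ge1$ then $|\sigma(z)|\le1/(1-e^{-1})<2$. Cauchy's estimate with radius $1$ gives the first bound. For the second, use radius $\varrho=\max(1,|u|/2)$. On this disc $|\sigma(z)|\le2$ and $|z|\le3\varrho$.
\end{proof}

\begin{theorem}[Jackson; see {\cite[Section 4.6]{Che}}]\label{thm:jackson}
Let $f\in C^r[-1,1]$ and $D\ge r$. Some polynomial of degree at most $D$ is uniformly within $\bigl(\frac{\pi}{2(D-r+2)}\bigr)^r\|f^{(r)}\|_\infty$ of $f$.
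\end{theorem}

Let $Z=Z_1\times\dots\times Z_q$ be a finite product set. For $z^0,z^1\in Z$ and $\omega\in\zo^q$, put $z^\omega=(z_1^{\omega_1},\dots,z_q^{\omega_q})$. For $f:Z\to\R$, define the \emph{box difference}
\[
\partial f(z^0,z^1)=\sum_{\omega\in\zo^q}(-1)^{|\omega|}f(z^\omega).
\]
It vanishes if $f$ does not depend on one of the $q$ coordinates. One application of Cauchy--Schwarz per coordinate gives the standard inequality \cite{BNS}
\begin{equation}\label{eq:box}
\Bigl|\Ex_z e^{\ii f(z)}\Bigr|^{2^q}\le\Ex_{z^0,z^1}e^{\ii\,\partial f(z^0,z^1)}.
\end{equation}

\subsection{Average-Case Rigidity}

\begin{definition}
Let $0<\beta<1$. A family of matrices $H:\zo^n\times\zo^n\to\zo$ is \emph{$\beta$-rigid} if there is $c>0$ such that, for all large $n$, every matrix $A$ of $\F_2$-rank at most $2^{n^\beta}$ satisfies $|\Ex(-1)^{H+A}|\le2^{-n^c}$.
\end{definition}

View such an $A$ as a real $0/1$ matrix. Since $A=(1-(-1)^A)/2$, we also have
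\begin{equation}\label{eq:cell}
\bigl|\Ex\bigl[A\cdot(-1)^H\bigr]\bigr|\le2^{-n^c}.
\end{equation}

\begin{theorem}[Chen and Lyu \cite{CL}; see also \cite{HV}]\label{thm:CL}
For every $\beta\in(0,1)$ there is a $\beta$-rigid family that can be constructed in time $2^{O(n)}$ with an NP oracle.
\end{theorem}

Their statement is that, for each $\gamma\in(0,1)$ and all large $n$, the matrix has relative distance at least $\frac12-\exp(-n^{2\gamma/3})$ from rank $2^{n^{1-\gamma}}$. To get the form above, take $\gamma<1-\beta$ and apply this to $A$ and to its complement.

\section{Lower Bounds via Random Restriction}

\paragraph{The Hard Function.} Given $H$, set
\[
q=\lceil\sqrt{\log n}\,\rceil,\qquad k=4^q\lceil\log^2n\rceil .
\]
Both $2^q$ and $k$ are $n^{o(1)}$. The input consists of $w=(w_1,\dots,w_k)$, with $w_p\in\zo^n\times\zo^n$, and of \emph{blocks} $y_{b,p}\in\zo^n$ for $b\in[q]$ and $p\in[k]$. The $k$ blocks with the same $b$ form a \emph{group}. Writing $\oplus y_{b,p}$ for the parity of a block, define
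\[
F_H(w,y)=\sum_{p=1}^kH(w_p)\prod_{b=1}^q(\oplus y_{b,p})\pmod2 .
\]
This function has $k(q+2)n=n^{1+o(1)}$ inputs.

Call a circuit \emph{$W$-bounded} if it has at most $W$ gates, its separation is at least $1/W$, and all weights and biases outside the bottom layer lie in $[-W,W]$.

\begin{theorem}\label{thm:transfer}
Let $H$ be $\beta$-rigid, $0<\eps<\beta$ and $a\ge1$. For all large $n$, every $n^a$-bounded depth-three sigmoidal circuit computing $F_H$ has at least $n^{1/2+2\beta-\eps}$ bottom gates of fan-in at least $n^{1-\eps}$.
\end{theorem}

\subsection{A Random Restriction Lemma}

A random restriction $\rho$ consists of a uniform assignment $y^\circ$ to $y$ and, independently, one uniformly random \emph{live} position in each block. For $z\in(\zo^k)^q$, let $y(z)$ be obtained from $y^\circ$ by flipping the live bit of block $(b,p)$ whenever $z_{b,p}=1$. The pre-activation of a bottom gate becomes
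\[
\ell(w,y(z))=\lambda(w)+\langle c,z\rangle,\qquad\lambda(w)=\ell(w,y^\circ),
\]
where the entries of $c$ are, up to sign, the weights of the live variables.

Put $\tau=n^{-\eps/4}$ and $T=\log^2n$. Given $\rho$ and $w$, the gate is
\begin{itemize}
\item \emph{blind} if $c$ vanishes on some group;
\item \emph{flat} if it is not blind and $\|c\|_1\le\tau$;
\item \emph{saturated} if it is neither blind nor flat, and $|\lambda(w)|>\|c\|_1+T$;
\item \emph{active} otherwise.
\end{itemize}

\begin{lemma}\label{lem:restrict}
Fix $w$ and a bottom gate of fan-in $f$ with arbitrary weights. The probability over $\rho$ that the gate is active is at most $\min\{(f/n)^q,\ n^{-1/2+\eps/4+o(1)}\}$.
\end{lemma}

\begin{proof}
The gate reads a live variable of a given group with probability at most $f/n$, and the groups are independent. This gives the first bound.

If the gate is active, then $c\neq0$ and
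\[
|\lambda(w)|\le(1+T/\tau)\|c\|_1\le K\|c\|_\infty,\qquad\text{where }K=qk(1+T/\tau).
\]
So in some block, the live weight has absolute value $\alpha>0$ with $|\lambda(w)|\le K\alpha$.

Fix a block, and order its positions so that the absolute weights are $\alpha_1\ge\dots\ge\alpha_n$. Suppose that the $r$-th position is live and $\alpha_r>0$. We use Erd\H os's argument for the Littlewood--Offord problem \cite{Erd}. Condition on all bits of $y^\circ$ except the first $r$ in this order, and complement the bits that have negative weight. The assignments that put $\lambda(w)$ in a given half-open interval of length $\alpha_r$ form an antichain. By Sperner's theorem they have probability at most $1/\sqrt r$. Hence $\Pr[|\lambda(w)|\le K\alpha_r]\le(2K+1)/\sqrt r$.

Averaging over $r$ and summing over the $qk$ blocks gives $2qk(2K+1)/\sqrt n=n^{-1/2+\eps/4+o(1)}$.
\end{proof}

\subsection{Sparse Sums Have Low Rank}

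\begin{lemma}\label{lem:sparse}
Let $S,t,M$ be positive integers of size $n^{O(1)}$, and let $\log n\le\Lambda\le\sqrt n$. For $j\in[S]$, let $u_j(x,x')=\alpha_j(x)+\alpha'_j(x')$, where $\alpha_j,\alpha'_j:\zo^n\to\R$ are arbitrary. Let $e_j:\R\to\zo$ and $d_j:\R\to\mathbb Z\cap[-M,M]$ be step functions with $n^{O(1)}$ pieces. For $\vartheta\in\R$, put
\[
\Theta(x,x')=\mathbf 1\Bigl[\sum_je_j(u_j)\le t\Bigr]\cdot\exp\Bigl(\ii\vartheta\sum_je_j(u_j)\,d_j(u_j)\Bigr).
\]
Then there are a partition of $\zo^n\times\zo^n$ into $2^{\Lambda^{O(1)}}$ cells and a function $\Theta'$ such that:
\begin{enumerate}
\item the indicator matrix of each cell has $\F_2$-rank at most $2^{\sqrt t\,\Lambda^{O(1)}}$;
\item $\Theta'$ is constant on each cell, and $|\Theta'|\le1$;
\item $\Theta'=\Theta$ outside a $2^{-\Lambda}$ fraction of the inputs.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=\lceil C\Lambda\rceil$ for a sufficiently large constant $C$.

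\smallskip\noindent\textbf{Reduction to counts.} Write $d_j+M$ in binary with $P=O(\log n)$ digits. Define $\xi^0,\dots,\xi^P\in\zo^S$ by letting $\xi^0_j=e_j(u_j)$, and letting $\xi^\nu_j$ be $e_j(u_j)$ times the $\nu$-th digit of $d_j(u_j)+M$. Every Hamming weight $|\xi^\nu|$ is at most $|\xi^0|$. Therefore $\Theta$ is determined by the $P+1$ numbers $\min(|\xi^\nu|,t+1)$.

\smallskip\noindent\textbf{Approximating the bits.} Each matrix $\xi^\nu_j$ is a step function of $u_j$ with $n^{O(1)}$ pieces. Sort its rows by $\alpha_j(x)$ and cut them into $2^J$ consecutive buckets of equal size. Replace every row by the first row of its bucket. The resulting matrix $\tilde\xi^\nu_j$ has rank at most $2^J$.

Each column changes value only $n^{O(1)}$ times along the sorted order. So this step alters at most an $n^{O(1)}2^{-J}$ fraction of the entries. By a union bound, $\tilde\xi^\nu=\xi^\nu$ for all $\nu$ outside a $2^{-\Lambda-1}$ fraction of the inputs.

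\smallskip\noindent\textbf{Recovering a count from residues.} Choose random sets $[S]=I_0\supseteq I_1\supseteq\dots\supseteq I_J$, keeping each element with probability $1/2$ at each step. For a fixed $\xi\in\zo^S$, let $m_r=\sum_{j\in I_r}\xi_j$. By Hoeffding's inequality, except with probability $S2^{-J}+2Je^{-J/2}$,
\begin{equation}\label{eq:chain}
m_J=0\qquad\text{and}\qquad|m_r-2m_{r+1}|\le\sqrt{Jm_r}\quad\text{for all }r<J.
\end{equation}

Let $\Delta=\sqrt{J(4t+J)}$, and let $Q$ be the power of two in $(2\Delta,4\Delta]$. Under \eqref{eq:chain}, we can compute $\min(m_0,t+1)$ from the residues $m_r\bmod Q$ by working down from $m_J=0$. Suppose that $m_{r+1}$ is known.
\begin{itemize}
\item If $m_{r+1}>t$, then $m_0>t$ and we stop.
\item Otherwise $m_r\le2t+(J+m_r)/2$, so $m_r\le4t+J$. Then $|m_r-2m_{r+1}|\le\Delta$, and the residue determines $m_r$.
\end{itemize}
By averaging, fix the sets $I_r$ so that \eqref{eq:chain} holds for all of $\tilde\xi^0,\dots,\tilde\xi^P$ outside a $2^{-\Lambda-1}$ fraction of the inputs.

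\smallskip\noindent\textbf{The cells.} Partition the inputs according to the $(P+1)J$ residues of $\tilde\xi^0,\dots,\tilde\xi^P$. There are at most $Q^{(P+1)J}=2^{\Lambda^{O(1)}}$ cells. On each cell, let $\Theta'$ be the value of $\Theta$ computed from the decoded counts, or $0$ if decoding fails. This gives properties 2 and 3.

By Lucas's theorem, the binary digit of $m_r$ of weight $2^h$ is $\binom{m_r}{2^h}\bmod2$. This is an $\F_2$-polynomial of degree at most $2^h$ in the bits being counted. So the indicator of a cell is a polynomial of degree $D\le(P+1)JQ=\sqrt t\,\Lambda^{O(1)}$ in the matrices $\tilde\xi^\nu_j$. Entrywise products of rank-one matrices have rank at most one. Hence the indicator has rank at most $(1+S(P+1)2^J)^D=2^{\sqrt t\,\Lambda^{O(1)}}$.
\end{proof}

\subsection{Proof of the Gate Lower Bound}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Suppose that fewer than $n^{1/2+2\beta-\eps}$ bottom gates have fan-in at least $n^{1-\eps}$. Write the bottom gates as $\sigma(\ell_j)$, and put $t=\lceil n^{2\beta-\eps/2}\rceil$.

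\smallskip\noindent\textbf{Fixing the restriction.} By Lemma \ref{lem:restrict}, the expected number of active gates, over $\rho$ and $w$, is at most
\[
n^{2\beta-3\eps/4+o(1)}+n^{a-\eps q}\le t/2.
\]
Fix $\rho$ such that the expectation over $w$ is at most $t/2$. Let $G(w)$ be the indicator that at most $t$ gates are active. Then $\Ex G\ge1/2$.

From now on we regard all functions as functions of $(w,z)$, and write $\ell_j=\lambda_j(w)+\langle c_j,z\rangle$. If $\pi_{b,p}$ is the parity of $y^\circ_{b,p}$, then $F_H$ becomes
\[
F(w,z)=\sum_pH(w_p)\prod_b(z_{b,p}+\pi_{b,p})\pmod2 .
\]

\smallskip\noindent\textbf{Removing the top two layers.} Put $\delta=n^{-a}$. The function $g$ of \eqref{eq:margin} has the form $L_0+\sum_iu_i\sigma(L_i)$. Here each $L_i$ is an affine function of the inputs plus a linear combination of bottom gates. All $|L_i|$ are bounded by some $B=n^{O(1)}$.

Restrict $\sigma$ and the identity to $[-B,B]$, and extend them by reflection to $1$-Lipschitz functions of period $4B$. Their Fej\'er means of degree $D$ have uniform error $O(B/\sqrt D)$ and coefficients of size at most $B$. Taking $D=n^{O(1)}$, we see that $g$ is uniformly within $\delta$ of a linear combination of $n^{O(1)}$ functions $e^{\ii\theta L_i}$. Its coefficients and frequencies are polynomially bounded.

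Since $|\Ex[G(-1)^Fg]|\ge2\delta\Ex G$, this linear combination has correlation at least $\delta\Ex G\ge\delta/2$ with $G(-1)^F$. So there are a constant $a_1\geq1$ depending only on $a$, a frequency $|\theta|\le n^{a_1}$ and some $L=L_i$ with
\[
\Bigl|\Ex_{w,z}\bigl[G\,(-1)^Fe^{\ii\theta L}\bigr]\Bigr|\ge n^{-a_1}.
\]

\smallskip\noindent\textbf{Simplifying the bottom layer.} Write $L$ as an affine function plus $\sum_jv_j\sigma(\ell_j)$, and let $\eta=n^{-2a_1-a-1}$. For each $w$, define $\tilde L$ by replacing each term $v_j\sigma(\ell_j)$ as follows.
\begin{itemize}
\item If gate $j$ is blind, keep the term.
\item If it is flat, replace $\sigma$ by its Taylor polynomial of degree $q-1$ at $\lambda_j(w)$. By Lemma \ref{lem:deriv}, the error is at most $n^a\tau^q$.
\item If it is saturated, use $v_j\mathbf 1[\lambda_j(w)>0]$. The error is at most $n^ae^{-T}$.
\item If it is active, use $\eta\lfloor v_j\sigma(\ell_j)/\eta\rfloor$. The error is at most $\eta$.
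\end{itemize}
Both $\tau^q$ and $e^{-T}$ are $n^{-\omega(1)}$. So for large $n$ we have $|\theta|\,|L-\tilde L|\le n^{a_1+a}\eta=n^{-a_1-1}$, and
\begin{equation}\label{eq:corr}
\Bigl|\Ex_{w,z}\bigl[G\,(-1)^Fe^{\ii\theta\tilde L}\bigr]\Bigr|\ge\tfrac12n^{-a_1}.
\end{equation}

\smallskip\noindent\textbf{Taking the box difference.} Regard $z$ as a point of a $q$-fold product, with one coordinate in $\zo^k$ for each group. A monomial of degree less than $q$ misses some group. So $\partial$ annihilates the affine part of $\tilde L$ and the terms of all blind, flat and saturated gates. What remains is
\[
\partial\tilde L=\eta\sum_je_j(\lambda_j(w))\,d_j(\lambda_j(w)),\qquad
d_j(u)=\sum_{\omega\in\zo^q}(-1)^{|\omega|}\Bigl\lfloor\frac{v_j\,\sigma(u+\langle c_j,z^\omega\rangle)}{\eta}\Bigr\rfloor .
\]
Here $e_j$ indicates activity. It is zero if gate $j$ is blind or flat, and otherwise $e_j(u)=\mathbf 1[|u|\le\|c_j\|_1+T]$. Each of the $2^q\le n$ summands of $d_j$ is monotone in $u$ and takes $n^{O(1)}$ values. Thus $d_j$ is a polynomially bounded step function with $n^{O(1)}$ pieces.

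For the hard function,
\[
\partial F\equiv\sum_{p\in I}H(w_p)\pmod2,\qquad\text{where }I=\{p:\ z^0_{b,p}\ne z^1_{b,p}\text{ for every }b\}.
\]
Apply Jensen's inequality over $w$ to \eqref{eq:corr}, and then apply \eqref{eq:box} to $\pi F+\theta\tilde L$. With $\kappa=(n^{-a_1}/2)^{2^q}$, we obtain
\[
\kappa\le\Ex_{z^0,z^1}\ \Ex_w\Bigl[G(w)\,(-1)^{\sum_{p\in I}H(w_p)}\,e^{\ii\theta\,\partial\tilde L}\Bigr].
\]
The set $I$ is empty with probability $(1-2^{-q})^k\le\exp(-2^q\log^2n)\le\kappa/2$. So we can fix $z^0,z^1$ such that $I\ne\varnothing$ and the inner expectation has absolute value at least $\kappa/2$.

Choose $p\in I$. By averaging, fix every $w_{p'}$ with $p'\ne p$ while keeping this bound, and write $w_p=(x,x')$. Each $\lambda_j$ is now a function of $x$ plus a function of $x'$. Therefore
\[
\Bigl|\Ex_{x,x'}\bigl[(-1)^{H(x,x')}\,\Theta(x,x')\bigr]\Bigr|\ge\kappa/2
\]
for a function $\Theta$ of the form in Lemma \ref{lem:sparse}, with $\vartheta=\theta\eta$.

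\smallskip\noindent\textbf{Applying rigidity.} Use Lemma \ref{lem:sparse} with $\Lambda=\log(8/\kappa)=n^{o(1)}$. The function $\Theta'$ has correlation at least $\kappa/4$ with $(-1)^H$. So the indicator $A$ of some cell satisfies
\[
\bigl|\Ex[A\cdot(-1)^H]\bigr|\ge\tfrac{\kappa}{4}\cdot2^{-\Lambda^{O(1)}}=2^{-n^{o(1)}}.
\]
The logarithm of its rank is at most $\sqrt t\,\Lambda^{O(1)}=n^{\beta-\eps/4+o(1)}\le n^\beta$. This contradicts \eqref{eq:cell}.
\end{proof}

\subsection{The Wire Bound and Threshold Circuits}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume $\eps<1$, and take $H$ from Theorem \ref{thm:CL} with $\beta=1-\eps/8$. On inputs of length $N$, let $F$ be $F_H$ for the largest $n$ with $k(q+2)n\le N$, ignoring the remaining bits. Then $n=N^{1-o(1)}$ and $F\in\ENP$.

Take a polynomial-size circuit for $F$ as in the statement, and set the ignored bits to zero. The result is $n^a$-bounded for some $a$. Theorem \ref{thm:transfer}, applied with $\eps/8$ in place of $\eps$, gives $n^{5/2-3\eps/8}\ge N^{5/2-\eps/2}$ bottom gates. Each has fan-in at least $n^{1-\eps/8}\ge N^{1-\eps/2}$. These gates alone have at least $N^{7/2-\eps}$ wires.

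For the first statement of the theorem, polynomial size is no restriction. Delete the gates that have no path to the output. If more than $N^4$ gates remain, both bounds are immediate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:thr}]
As above, we may assume polynomial size. Goldmann, H\aa stad and Razborov \cite{GHR} showed that every polynomial-size $\MAJ\circ\THR$ circuit has an equivalent polynomial-size $\MAJ\circ\MAJ$ circuit. Apply this to the top two layers, treating the variables and the bottom gates as their inputs. The bottom layer is unchanged.

Now shift each threshold so that it is never attained, and replace each gate by a steep sigmoid. The upper layers have integer weights, so scaling them by $O(\log N)$ makes their errors smaller than any given inverse polynomial. The bottom layer may be scaled freely. The resulting circuit satisfies the hypotheses of Theorem \ref{thm:main} and has the same bottom wiring.

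Finally, $\THR\circ\THR$ is a special case, and a symmetric gate is a $\MAJ\circ\MAJ$ circuit of polynomial size.
\end{proof}

\section{Wire Complexity for Depth-2 Circuits}

\begin{theorem}\label{thm:parity}
There is an absolute constant $c>0$ such that the following holds for all large $n$. Let a depth-two sigmoidal circuit compute Parity with separation $\delta>0$. Let $V$ be the sum of the absolute weights on the wires from the bottom gates to the output gate. Then at least $cn/\log(2+V/\delta)$ bottom gates have fan-in at least $n/2$.
\end{theorem}

In this section the inputs lie in $\{\pm1\}^n$. We write $\chi(x)=\prod_jx_j$, $\|f\|^2=\Ex f^2$ and $h=\lfloor n/2\rfloor$, and we assume that $n$ is large.

Let $\ell$ be an affine function with at least $n/2$ nonzero weights, and let $\alpha>0$ be its $h$-th largest absolute weight. Split the coordinates into a set $J^+$ of $h$ coordinates with absolute weight at least $\alpha$, and a set $J^-$ of $n-h$ coordinates with absolute weight at most $\alpha$.

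Fix $K=4\cdot10^6$ and $\eps_0=1/(3\cdot(64K)^2)$. In the next two lemmas, $m\ge2$ is even and $R$ is a polynomial with $\deg R+m\le\eps_0n$.

\subsection{Smoothing a Sigmoid Gate}

\begin{lemma}\label{lem:smooth}
$\bigl|\Ex[\chi\,\sigma(\ell)\,\ell^{2m}R^2]\bigr|\le(70\alpha m)^{2m}\|R\|^2$.
\end{lemma}

\begin{proof}
Fix the variables in $J^+$. Then $\ell$ ranges over a subset of an interval of length $2\alpha n$. Apply Theorem \ref{thm:jackson} to $u^{2m}\sigma(u)$ on this interval, with $r=2m$ and $D=\lfloor n/4\rfloor$. Note that $D-r+2\ge n/5$. By Lemma \ref{lem:deriv}, we get a polynomial $P$ of degree at most $n/4$ with error at most
\[
\Bigl(\frac{5\pi}{2n}\Bigr)^{2m}(\alpha n)^{2m}\cdot2\cdot3^{2m}(2m)!\ \le\ 2(15\pi\alpha m)^{2m}\ \le\ (70\alpha m)^{2m}.
\]
In the variables of $J^-$, the product $P(\ell)R^2$ has degree at most $n/4+2\eps_0n<|J^-|$. It is therefore orthogonal to $\chi$, and only the error term contributes. Averaging over the variables in $J^+$ completes the proof.
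\end{proof}

\subsection{An Uncertainty Principle}

\begin{lemma}\label{lem:uncertainty}
$\|\ell^mR\|\ge(100\alpha m)^m\|R\|$.
\end{lemma}

\begin{proof}
After negating variables, we may assume that the weights in $J^+$ are positive. Let $x^{(j)}$ denote $x$ with coordinate $j$ negated, and define the operator
\[
(Af)(x)=\frac2h\sum_{j\in J^+:\ x_j=1}f(x^{(j)}).
\]
We show that $A$ nearly fixes low-degree polynomials, although it always moves mass toward larger values of $\ell$.

\smallskip\noindent\textbf{Norm estimates.} Divide the cube into levels according to the number $i$ of $+1$'s in $J^+$. The $0/1$ matrix $\frac h2A$ maps level $i$ to level $i+1$, with row sums $i+1$ and column sums $h-i$. Hence
\[
\|A\|\le\frac2h\max_i\sqrt{(i+1)(h-i)}\le1+\frac1h .
\]

On monomials $x^S$, a direct calculation gives $h(A-I)=U-U^*-2N$, where
\[
Ux^S=\sum_{j\in J^+\setminus S}x^{S\cup\{j\}},\qquad Nx^S=|S\cap J^+|\,x^S .
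\]
In particular, $A$ raises the degree by at most one. If $\deg f\le d\le h$, the same row and column estimate bounds both $\|Uf\|$ and $\|U^*f\|$ by $\sqrt{(d+1)h}\,\|f\|$. Thus $\|(I-A)f\|\le4\sqrt{(d+1)/h}\,\|f\|$.

Put $r=m/2$. We have $\deg R+r\le\eps_0n$ and $h\ge n/3$. Applying the last bound $r$ times gives
\begin{equation}\label{eq:fixed}
\|(I-A)^rR\|\le\bigl(4\sqrt{3\eps_0}\bigr)^r\|R\|=(16K)^{-r}\|R\| .
\end{equation}

\smallskip\noindent\textbf{Restricting to a slab.} Let $L=Kr$, and note that $L\le h$. Let $\Pi$ be multiplication by the indicator of $\{|\ell|<\alpha L\}$, and let $B=\Pi A\Pi$.

Each step of $A$ increases $\ell$ by at least $2\alpha$. So a path that starts and ends in the slab stays in the slab, and has fewer than $L$ steps. Therefore $\Pi(I-A)^r\Pi=(I-B)^r\Pi$ and $B^L=0$. It follows that
\[
\|(I-B)^{-r}\|\le\sum_{j<L}\binom{j+r-1}{r-1}\Bigl(1+\frac1h\Bigr)^j\le e\binom{L+r-1}{r}\le e\,\bigl(e(K+1)\bigr)^r\le(8K)^r .
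\]

\smallskip\noindent\textbf{Mass outside the slab.} Let $X=\|R-\Pi R\|$. Using \eqref{eq:fixed} and $\|I-A\|\le3$,
\[
\|\Pi R\|\le(8K)^r\|(I-A)^r\Pi R\|\le(8K)^r\bigl((16K)^{-r}\|R\|+3^rX\bigr)\le\tfrac12\|R\|+(24K)^rX .
\]
Since $\|R\|\le\|\Pi R\|+X$, we get $X\ge(96K)^{-r}\|R\|$. Finally,
\[
\|\ell^mR\|\ge(\alpha L)^mX\ge\Bigl(\frac{\alpha m}{2}\sqrt{\frac K{96}}\Bigr)^m\|R\|\ge(100\alpha m)^m\|R\| .\qedhere
\]
\end{proof}

\subsection{Proof of the Wire Lower Bound}

\begin{proof}[Proof of Theorem \ref{thm:parity}]
By \eqref{eq:margin}, after a possible change of sign, there is a function $g=\ell_0+\sum_iv_i\sigma(\ell_i)$ with $\chi g\ge2\delta$. Here the $\ell_i$ are affine and $\sum_i|v_i|=V$. Perturb the biases slightly so that no $\ell_i$ with $i\ge1$ vanishes on the cube, while $\chi g\ge\delta$ still holds.

Let $\ell_1,\dots,\ell_s$ belong to the gates of fan-in at least $n/2$. Let $m\ge2$ be the least even integer with $2^m>V/\delta$, so that $m\le3\log(2+V/\delta)$. Suppose that $sm\le\eps_0n$, and put
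\[
Q=\prod_{i=1}^s\ell_i^m .
\]
This polynomial vanishes nowhere on the cube, and $\deg Q^2\le2\eps_0n$.

The term $\ell_0$ and each gate of fan-in below $n/2$ are polynomials of degree below $n/2$ on the cube. Multiplied by $Q^2$, they remain orthogonal to $\chi$. For $1\le i\le s$, apply Lemmas \ref{lem:smooth} and \ref{lem:uncertainty} to $\ell=\ell_i$ and $R=Q/\ell_i^m$. The parameter $\alpha$ cancels, and
\[
\bigl|\Ex[\chi\,\sigma(\ell_i)\,Q^2]\bigr|\le0.7^{2m}\|Q\|^2\le2^{-m}\|Q\|^2 .
\]
Consequently
\[
\delta\|Q\|^2\le\Ex[\chi gQ^2]\le V2^{-m}\|Q\|^2<\delta\|Q\|^2,
\]
a contradiction. Hence $s>\eps_0n/m$, and we may take $c=\eps_0/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parity-intro}]
We may assume that at most $n^2$ gates feed the output, since otherwise both bounds are immediate. Then $V/\delta=n^{O(1)}$. Theorem \ref{thm:parity} gives $\Omega(n/\log n)$ gates, each with at least $n/2$ wires.
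\end{proof}

\end{document}
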